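# Minimal hysteresis of the glass transition and reversibility windows in network glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Isostatic network glasses display "reversibility windows", in which a cooling-heating cycle across the glass transition shows very little hysteresis. We determine how small this hysteresis can be. For the standard nonlinear equations of enthalpy relaxation, with an arbitrary spectrum of relaxation times, we prove that the loop area is at least $(\pi^2/2)\,\Delta C_p\,[T_g/(\mathcal M\ln10)]^2$, where $\mathcal M$ is the fragility index. Equality holds if and only if the relaxation is linear, whatever its stretching. We obtain the dependence of the minimal area on the nonlinearity parameter to within a factor of two, and an optimal bound for heterogeneous dynamics. A sum rule connects the area to the quasi-stationary non-reversing enthalpy of modulated calorimetry. Within these equations, a vanishing non-reversing enthalpy means that the hysteresis has reached its lower bound, which is strictly positive. A minimum of the activation energy raises this bound.

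## 1. Introduction

When a liquid is cooled into a glass and heated again, its enthalpy does not retrace its path. The size of the resulting loop depends on composition, and in network glasses this dependence has been related to the rigidity of the atomic network [1]. A central conclusion of the review by Micoulaut [2] is that isostatic networks have a nearly reversible glass transition. The evidence comes from a minimum of the non-reversing enthalpy $\Delta H_{nr}$ in modulated differential scanning calorimetry (mDSC) [3], and from a minimum of the loop area $A_H$ in simulated cycles [4]. Isostatic compositions also show minima of the activation energy $E_A$ and of the heat capacity jump $\Delta C_p$ [5,6], for which elastic network models offer an explanation [7]. These connections with reversibility are correlations. They do not say how small $A_H$ can be, nor how it is related to $\Delta H_{nr}$.

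The standard description of such cycles is due to Tool, Narayanaswamy and Moynihan (TNM) [8] and to Kovacs and co-workers [9]; Dyre has recently reviewed it [10]. The case of one linear relaxation process goes back to Volkenshtein and Ptitsyn [11], and we claim no novelty for it. Entropy production during vitrification has been studied in order-parameter models [12], and hysteresis in solvable master equations [13]. Nonlinear relaxation with a distribution of times is usually treated numerically, as is its mDSC signal [14].

The closest general bound known to us is the thermodynamic uncertainty relation of Koyuk and Seifert [15]. Applied to Markov dynamics cooled at rate $q$, it bounds the entropy production from below by $2k_B(\partial\bar H/\partial\ln q)^2/\mathrm{Var}(H)$, where $\bar H$ and $\mathrm{Var}(H)$ refer to the final glass. Calorimetry does not measure this variance. If it is assumed to keep its equilibrium value, one obtains the estimate $A_H\gtrsim2\Delta C_p\theta^2$, with $\theta=k_BT_g^2/E_A$.

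Here we prove a purely calorimetric bound for the nonlinear relaxation equations, with the optimal constant $\pi^2/2$, and we identify the cases of equality. The result is stated in section 2 and proved in sections 3 to 5. Heterogeneous dynamics is treated in section 6, and reversibility windows in section 7.

## 2. Thermal changes across the glass transition

### 2.1 Relaxation equations

The structure is described by modes with dimensionless relaxation times $\tau$, distributed according to a probability measure $w$. Averages over $w$ are written $\langle\cdot\rangle$. We assume only that $\langle|\ln\tau|\rangle<\infty$. This covers all finite sums of exponentials and all Kohlrausch functions $\exp(-t^\beta)$ with $0<\beta\le1$.

Each mode has a fictive temperature $T_\tau$. With $T_f=\langle T_\tau\rangle$, the equations are

$$
\frac{dT_\tau}{dt}=\frac{\Gamma}{\tau}(T-T_\tau),\qquad
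\Gamma=\Gamma_0\exp\Big[\frac{xT+(1-x)T_f}{\theta}\Big],\tag{1}
$$

where $0<x\le1$ is the nonlinearity parameter. The enthalpy is $\Delta C_pT_f$ plus a function of $T$. These are the equations of Kovacs and co-workers [9]. They are also the TNM equations with $1/T$ and $1/T_f$ linearized about $T_g$, in which case

$$
\theta=\frac{k_BT_g^2}{E_A}=\frac{T_g}{\mathcal M\ln10}.
$$

The relaxation is linear when $x=1$.

### 2.2 Cooling-heating cycles

The liquid is cooled from equilibrium at a constant rate $q$ until it is frozen, and is then heated at the same rate. Define $T_q$ by $\Gamma_0e^{T_q/\theta}=q/\theta$, and put

$$
z=\frac{T-T_q}{\theta},\qquad y=\frac{T_\tau-T_q}{\theta},\qquad\varepsilon=1-x .
$$

We drop the mode index and write a prime for $d/dz$. The cooling (c) and heating (h) branches obey

$$
y_c'=\frac{k_c}{\tau}(y_c-z),\qquad y_h'=\frac{k_h}{\tau}(z-y_h),\qquad k_{c,h}=e^{xz+\varepsilon\langle y_{c,h}\rangle}.\tag{2}
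$$

A *complete cycle* is a solution on the whole $z$ axis with two boundary conditions. First, cooling starts from equilibrium at $z=+\infty$, so that the lag $u=y_c-z$ is

$$
u(z)=\int_z^\infty\exp\Big[-\int_z^{z_1}\frac{k_c}{\tau}\Big]dz_1 .\tag{3}
$$

Second, heating starts from the glass so obtained: $y_h-y_c\to0$ as $z\to-\infty$, for each mode and on average. All results below hold for every such solution.

The loop area is

$$
A_H=\int(H_c-H_h)\,dT=\mathcal A\,\Delta C_p\theta^2,\qquad
\mathcal A=\langle a\rangle,\qquad a=\int_{-\infty}^\infty(y_c-y_h)\,dz .\tag{4}
$$

The rate $q$ has dropped out of these equations.

### 2.3 Bounds on the loop area

**Theorem 1.** *Consider a complete cycle with any spectrum $w$.*

*(i) The reduced area satisfies $\mathcal A\ge F(x)$, where*

$$
F(x)=\begin{cases}\dfrac{\pi^2}{6}(4-x),&\tfrac12\le x\le1,\\[2mm]
\dfrac{\pi^2}{4x}+\dfrac{\pi^2}{12},&0<x\le\tfrac12 .\end{cases}
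$$

*(ii) If $x=1$, then $\mathcal A=\pi^2/2$. Consequently*

$$
\boxed{\;A_H\ \ge\ \frac{\pi^2}{2}\,\Delta C_p\Big(\frac{T_g}{\mathcal M\ln10}\Big)^2\;}\tag{5}
$$

*with equality if and only if $x=1$.*

*(iii) If $x>1/2$, then $\mathcal A\le[\pi^2+\ln^2(2x-1)]/(2x^3)$.*

*(iv) If $\ln\tau$ is uniformly distributed on $[0,L]$, then $\mathcal A\to\pi^2/(2x)$ as $L\to\infty$.*

Since $F(x)\ge\pi^2/(4x)$, part (iv) shows that $F$ is within a factor of two of the best possible bound for every $x$.

The difficulty is that nonlinearity acts in two directions. It prolongs the relaxation during cooling, but it slows the dynamics during heating and thereby sharpens the recovery. We estimate the two effects separately and show that the net change of area is always positive.

## 3. Hysteresis of a single mode

### 3.1 An exponential integral

We will use the positive decreasing function

$$
U(s)=\int_s^\infty\frac{e^{-(s_1-s)}}{s_1}\,ds_1=\int_0^\infty\frac{e^{-st}}{1+t}\,dt .
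$$

It satisfies $U(s)<1/s$ and $dU/ds=U-1/s$. As $s\to0$ one has $U(s)+\ln s\to-\gamma$, where $\gamma$ is Euler's constant. The second representation gives

$$
\int_0^\infty(1-e^{-bs})U\,\frac{ds}{s}=\int_0^\infty\frac{\ln(1+b/t)}{1+t}\,dt=
\begin{cases}\pi^2/6,&b=1,\\ \pi^2/4,&b=2,\end{cases}\tag{6}
$$

as is seen by substituting $v=1/(1+t)$ and expanding the logarithm. It also gives

$$
\int_0^\infty U(s)U(\lambda s)\,ds=\int_0^\infty\frac{\ln v\;dv}{(v-1)(v+\lambda)}=\frac{\pi^2+\ln^2\lambda}{2(1+\lambda)},\tag{7}
$$

where the last integral is tabulated [16]. In particular, $\int_0^\infty U^2ds=\pi^2/4$.

### 3.2 Two expressions for the area

Consider one mode with rate $\kappa(z)$ on cooling and rate $r(z)\kappa(z)$ on heating. For equ. (2), $\kappa=k_c/\tau$ and $r=k_h/k_c$. Introduce the reduced times

$$
s(z)=\int_{-\infty}^z\kappa,\qquad\sigma(z)=\int_{-\infty}^zr\kappa .
$$

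The opening of the loop, $\Delta=y_c-y_h$, obeys

$$
\Delta'=(1+r)\kappa u-r\kappa\Delta,\qquad\Delta(-\infty)=0,\tag{8}
$$

so that

$$
\Delta(z)=\int_{-\infty}^ze^{-[\sigma(z)-\sigma(z_1)]}\,(1+r)\kappa u\,dz_1>0 .\tag{9}
$$

Let $\tilde u(z)=\int_z^\infty e^{-[\sigma(z_2)-\sigma(z)]}dz_2$, which is equ. (3) with the heating rate in place of the cooling rate. Integrating equ. (9) over $z$ gives

$$
a=\int_0^\infty(1+r)\,u\tilde u\,ds .\tag{10}
$$

Now insert the integrals defining $u$ and $\tilde u$ into equ. (10), and integrate first over $z<\min(z_1,z_2)$. Since $(1+r)\kappa=(s+\sigma)'$, this yields

$$
a=\iint\Big[e^{(s+\sigma)(\min(z_1,z_2))}-1\Big]e^{-s(z_1)-\sigma(z_2)}\,dz_1dz_2 .
$$

Splitting the domain into $z_1<z_2$ and $z_2<z_1$, we find

$$
a=\int_{-\infty}^\infty\big(1-e^{-s-\sigma}\big)(u+\tilde u)\,dz .\tag{11}
$$

All integrands are nonnegative, so the order of integration is immaterial. Comparing equs. (10) and (11) for $r=1$ gives two forms of the dissipation during cooling:

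$$
Q\equiv\int_0^\infty u^2\,ds=\int_{-\infty}^\infty(1-e^{-2s})\,u\,dz .\tag{12}
$$

### 3.3 Comparison with the cooling branch

**Lemma 1.** *Suppose that $\kappa\le s$ and $\lambda\le r\le1$ everywhere, with $0\le\lambda\le1$. Then*

$$
a\ge(1+\lambda)Q+(1-\lambda)\frac{\pi^2}{12}.
$$

*Proof.* The bounds on $r$ give $\tilde u\ge u$ and $s+\sigma\ge(1+\lambda)s$. By concavity in $\lambda$,

$$
\begin{aligned}
2\big[1-e^{-(1+\lambda)s}\big]&\ge2\lambda(1-e^{-2s})+2(1-\lambda)(1-e^{-s})\\
&=(1+\lambda)(1-e^{-2s})+(1-\lambda)(1-e^{-s})^2 .
\end{aligned}
$$

Equs. (11) and (12) therefore give

$$
a\ge(1+\lambda)Q+(1-\lambda)\int(1-e^{-s})^2u\,dz .
$$

The condition $\kappa\le s$ means $dz\ge ds/s$, and hence $u\ge U(s)$. As $(1-e^{-s})^2=2(1-e^{-s})-(1-e^{-2s})$, equ. (6) shows that the last integral is at least $\pi^2/3-\pi^2/4=\pi^2/12$. ∎

## 4. Behavior under cooling

In this section $k=k_c$, and $\xi(z)=\int_{-\infty}^zk$ is the material time remaining before arrest, so that $s=\xi/\tau$. The contribution of a mode to the normalized heat capacity is $p=y_c'=\kappa u$.

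Since $p>0$, the rate $k$ increases with $z$. Equ. (3) then gives $u\le1/\kappa$, that is, $p\le1$. Therefore

$$
P\equiv(\ln k)'=x+\varepsilon\langle p\rangle\in[x,1].
$$

Thus $k\to0$ exponentially as $z\to-\infty$, and $k=\int_0^\xi P\,d\xi$. It follows that

$$
xs\le\kappa\le s,\qquad U(s)\le u\le U(s)/x .\tag{13}
$$

### 4.1 Monotonic heat capacity

**Lemma 2.** *The function $P$ is nondecreasing in $z$. Consequently, $d\ln k/d\xi\ge1/\xi$.*

*Proof.* For $x=1$ one has $P=1$, so assume $\varepsilon>0$. Put $m=p'$. From $u'=p-1$ and $\kappa'=P\kappa$ we obtain

$$
m=Pp-\kappa(1-p).
$$

The bounded function $g=1-p$ thus satisfies $g'=\kappa g-Pp$. Integrating from $+\infty$ gives

$$
g(z)=\int_z^\infty e^{-[s(z_1)-s(z)]}Pp\,dz_1\le u\le1/\kappa .\tag{14}
$$

In particular $|m|\le1$, and $P'=\varepsilon\langle m\rangle$.

Define $N=P^2-P'$, so that $|N|\le2$. Differentiating $m$ gives

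$$
m'=(\kappa+2P)m-Np .
$$

Because $m$ is bounded, this integrates to

$$
m(z)=\int_z^\infty\exp\Big[-\int_z^{z_1}(\kappa+2P)\Big]Np\,dz_1 .\tag{15}
$$

Hence $|m|\le2u\le2/\kappa$. This has two consequences.

First, $m'$ is bounded uniformly in $\tau$, so we may differentiate under the average:

$$
N'=2PP'-\varepsilon\langle m'\rangle=-\varepsilon\langle\kappa m\rangle+\varepsilon\langle p\rangle N .\tag{16}
$$

Second, $p\to1$ and $m\to0$ for each mode as $z\to+\infty$. By dominated convergence, $N\to1$.

Suppose that $N$ has a zero, and let $z_0$ be the largest one. Then $N>0$ on $(z_0,\infty)$, and equ. (15) gives $m(z_0)>0$ for every mode. By equ. (16), $N'(z_0)<0$, which is impossible. Thus $N>0$ everywhere, and equ. (15) gives $m>0$ and $P'>0$.

Finally, $k=\int_0^\xi P\,d\xi\le P\xi$, so $d\ln k/d\xi=P/k\ge1/\xi$. ∎

The proof also shows that the heat capacity decreases monotonically during cooling, for every spectrum.

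### 4.2 Minimal dissipation

**Lemma 3.** *One has $\langle Q\rangle\ge\pi^2/(4x)$.*

*Proof.* We first take finitely many modes, with times $\tau_i$ and weights $w_i$. The argument uses the passage between relaxation and retardation spectra that is familiar from linear viscoelasticity.

Write a dot for $d/d\xi$, and let $R=\ln k=z+\varepsilon\langle u\rangle$. Then

$$
\dot u_i=\frac{u_i}{\tau_i}-\dot z,\qquad\dot R=x\dot z+\varepsilon\sum_j\frac{w_ju_j}{\tau_j}.
$$

Introduce the vectors $b_i=\sqrt{w_i/\tau_i}$ and $\zeta_i=b_iu_i$. Eliminating $\dot z$ gives

$$
\dot\zeta=B\zeta-\frac{\dot R}{x}\,b,\qquad B=\mathrm{diag}(1/\tau_i)+\frac{\varepsilon}{x}\,bb^{T},
$$

while $\langle Q\rangle=\int_0^\infty|\zeta|^2d\xi$.

The matrix $B$ is symmetric and positive definite. Let $\mu_j$ be its eigenvalues and $e_j$ orthonormal eigenvectors. Since $\zeta\to0$ as $\xi\to\infty$,

$$
e_j\cdot\zeta(\xi)=\frac{e_j\cdot b}{x}\int_\xi^\infty e^{-\mu_j(\xi_1-\xi)}\dot R(\xi_1)\,d\xi_1 .
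$$

By Lemma 2, the integral is at least $U(\mu_j\xi)$. Equ. (7) now yields

$$
\langle Q\rangle\ge\frac{\pi^2}{4x^2}\sum_j\frac{(e_j\cdot b)^2}{\mu_j}=\frac{\pi^2}{4x^2}\,b^TB^{-1}b .
$$

Because $\sum_i\tau_ib_i^2=1$, the formula for the inverse of a rank-one perturbation gives $b^TB^{-1}b=1/(1+\varepsilon/x)=x$. This proves the lemma for finite spectra.

For a general spectrum, keep the trajectory $z(\xi)$ fixed, and choose finitely supported measures $w_n$ that converge weakly to $w$. Equ. (3) can be written

$$
p=\int_0^\infty\frac{e^{-t/\tau}}{\tau}\,\frac{k(\xi)}{k(\xi+t)}\,dt .
$$

The ratio of rates lies in $[0,1]$, so $p$ is a bounded Lipschitz function of $\ln\tau$, uniformly in $\xi$. Hence $\langle p\rangle_n\to\langle p\rangle$ uniformly in $\xi$.

Since $P\ge x$, the function $R_n=z+\varepsilon\langle u\rangle_n$ satisfies

$$
\dot R_n=\frac{x+\varepsilon\langle p\rangle_n}{k}\ge\frac{1-\delta_n}{\xi},\qquad\delta_n\to0 .
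$$

The linear calculation above applies to $R_n$ and gives $\langle Q\rangle_n\ge(1-\delta_n)^2\pi^2/(4x)$. By equ. (13) and dominated convergence, $Q$ is a bounded continuous function of $\tau$. We can therefore let $n\to\infty$. ∎

## 5. Behavior under heating

### 5.1 Slowing down of the relaxation

By equs. (2) and (9),

$$
r=e^{-\varepsilon\langle\Delta\rangle}\le1,\qquad r\to1\ \text{ as }z\to-\infty .\tag{17}
$$

The glass thus relaxes more slowly on heating than it did on cooling at the same temperature. The next lemma limits this effect.

**Lemma 4.** *If $1/2<x<1$, then $r>2x-1$ at all temperatures.*

*Proof.* For any mode, put $D=x\Delta$ and regard it as a function of $s$. Equs. (8) and (13) give

$$
\frac{dD}{ds}\le(1+r)U-rD,\qquad D(0)=0 .\tag{18}
$$

*Step 1: a bound that uses only $0\le r\le1$.* Let $\varphi=D-U-\ln s$. Then $\varphi(0^+)=\gamma$. Since $d(U+\ln s)/ds=U$,

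$$
\frac{d\varphi}{ds}\le-r(\varphi+\ln s)\le\max\{0,\,-\varphi-\ln s\}.
$$

Let $s_*$ be the zero of the increasing function $\mathrm{Ei}(s)=\gamma+\ln s+\sum_{n\ge1}s^n/(n\,n!)$. Define

$$
\psi(s)=\begin{cases}e^{-s}\mathrm{Ei}(s)-\ln s,&s\le s_*,\\ -\ln s_*,&s\ge s_* .\end{cases}
$$

This function is nondecreasing, has $\psi(0^+)=\gamma$, and solves $d\psi/ds=\max\{0,-\psi-\ln s\}$. The right-hand side is nonincreasing in $\psi$, so comparison gives $\varphi\le\psi\le-\ln s_*$.

At $s=1/e$ the series in $\mathrm{Ei}$ is at most $s+(e^s-1-s)/2<0.41<1-\gamma$. Hence $\mathrm{Ei}(1/e)<0$ and $s_*>1/e$. We conclude that

$$
D(s)<W(s)\equiv U(s)+\ln s+1 .\tag{19}
$$

The function $W$ is increasing, because $dW/ds=U$.

*Step 2: closing the estimate.* Set

$$
\lambda=2x-1,\qquad\ell=\frac{\ln(1/\lambda)}{1-\lambda}.
$$

Suppose that $r$ first reaches $\lambda$ at some temperature. As $\varepsilon=(1-\lambda)/2$, equ. (17) gives $\langle\Delta\rangle=2\ell$ there. Some mode has therefore reached the value $D=2x\ell=(1+\lambda)\ell$.

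At the first point $s$ where it does so, $dD/ds\ge0$ and $r\ge\lambda$. Equ. (18) then implies

$$
U(s)\ge\frac{r}{1+r}\,D\ge\lambda\ell .
$$

Thus $s\le\bar s$, where $U(\bar s)=\lambda\ell$, and $\bar s<1/(\lambda\ell)$. By equ. (19),

$$
(1+\lambda)\ell<W(\bar s)<\lambda\ell-\ln(\lambda\ell)+1,
$$

that is, $\ell+\ln(\lambda\ell)<1$.

However, writing $\lambda=e^{-2t}$ gives

$$
\ell+\ln(\lambda\ell)=t\coth t-\ln\frac{\sinh t}{t}.
$$

This tends to 1 as $t\to0$, and its derivative $1/t-t/\sinh^2t$ is positive. It therefore exceeds 1, a contradiction. ∎

### 5.2 Proof of parts (i) to (iii)

Put $\lambda=\max\{0,2x-1\}$. Equ. (17) and Lemma 4 give $\lambda\le r\le1$, and equ. (13) gives $\kappa\le s$. Averaging Lemma 1 over the modes and using Lemma 3, we obtain

$$
\mathcal A\ge(1+\lambda)\frac{\pi^2}{4x}+(1-\lambda)\frac{\pi^2}{12}=F(x).
$$

This is part (i).

If $x=1$, then $r=1$ and $u=\tilde u=U(s)$. Equs. (7) and (10) give $a=\pi^2/2$ for every mode. As $F(x)>\pi^2/2$ for $x<1$, part (ii) follows.

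If $x>1/2$, equ. (13) and $r\ge\lambda$ give $u\le U(s)/x$ and $\tilde u\le U(\lambda s)/x$. Since $1+r\le2$, equs. (7) and (10) yield

$$
a\le\frac{\pi^2+\ln^2\lambda}{x^2(1+\lambda)},
$$

which is part (iii).

### 5.3 Broad spectra and proof of part (iv)

Let $\ln\tau$ be uniform on $[0,L]$. Constants in this subsection depend only on $x$.

Equs. (13) and (14) give $p\le sU(s)/x$ and $1-p\le1/(xs)$. The difference between $p$ and the indicator of $s>1$ therefore has a bounded absolute integral with respect to $d\ln\tau$.

Let $f(\xi)$ be the fraction of modes with $\tau<\xi$. It is Lipschitz in $\ln\xi$ with constant $1/L$. Uniformly in $\xi$, we thus have

$$
P=x+\varepsilon f(\xi)+O(1/L),\qquad
\frac{k_c}{\xi}=\int_0^1P(t\xi)\,dt=x+\varepsilon f(\xi)+O(1/L).
$$

For the mode $\tau=e^{\alpha L}$ with $0<\alpha<1$, it follows that $s\,dz/ds\to1/(x+\varepsilon\alpha)$ at each fixed $s$.

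As long as $r\ge1/2$, equ. (9) gives

$$
\Delta\le\frac2x\int_0^se^{-(s-s_1)/2}U(s_1)\,ds_1 .
$$

The integral of the right-hand side with respect to $ds/s$ is $(2/x)\int U(s)U(s/2)\,ds$, which is finite. Hence $\langle\Delta\rangle=O(1/L)$. For large $L$, equ. (17) shows that $r$ never reaches $1/2$, and that $r\to1$ uniformly.

The integrand in equ. (10) is bounded by $2U(s)U(s/2)/x^2$. Dominated convergence now gives

$$
\mathcal A\to\frac{\pi^2}{2}\int_0^1\frac{d\alpha}{(x+\varepsilon\alpha)^2}=\frac{\pi^2}{2x}.
$$

This completes the proof of Theorem 1. ∎

## 6. Heterogeneous dynamics

Equ. (1) assumes that all modes share one clock. Heterogeneous models abandon this assumption and let each region have its own rate [17]. A lower bound survives in this setting, with a different constant.

We keep the notation of section 3, and assume that $s(z)$, $u(z)$ and $y_c(-\infty)$ are finite. Two further conditions are imposed on each mode:

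- **(a)** On cooling, $\kappa(z+h)\le e^h\kappa(z)$ for all $h\ge0$. Physically, the apparent activation energy is at most $k_BT_g^2/\theta$.
- **(b)** On heating, $0\le r\le1$.

The rates are otherwise arbitrary and may depend on the whole history.

**Theorem 2.** *Under conditions (a) and (b), every mode satisfies*

$$
a\ge a_*=\frac{\pi^2}{4}+\int_{e^{-\gamma}}^\infty U(s)\,\frac{ds}{s}\approx3.63 .
$$

*The constant is optimal under these conditions.*

*Proof.* Condition (a) gives $s\ge\kappa$, or $dz/ds\ge1/s$. For a fixed function $r(s)$, both $u$ and $\tilde u$ in equ. (10) are increasing functionals of $dz/ds$. It therefore suffices to treat $\kappa=s=e^z$. In that case

$$
y_c(-\infty)=\int_0^\infty e^{-s}\ln s\,ds=-\gamma .
$$

Let $y_*$ be the heating curve obtained with $r=0$ for $z<-\gamma$ and $r=1$ for $z>-\gamma$. We claim that every admissible heating curve satisfies $y_h\le y_*$.

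For $z<-\gamma$, one has $(y_h+\gamma)'\le-r\kappa(y_h+\gamma)$, so $y_h\le-\gamma=y_*$. For $z>-\gamma$, one has $y_*\le z$, and hence

$$
(y_*-y_h)'=\kappa(z-y_*)-r\kappa(z-y_h)\ge-r\kappa(y_*-y_h).
$$

The claim follows. The smallest area is thus attained by $y_*$, and equals

$$
\int_{-\infty}^{-\gamma}(y_c+\gamma)\,dz+\int_{-\gamma}^\infty u\,dz+\int_{-\gamma}^\infty(z-y_*)\,dz .\tag{20}
$$

To evaluate it, write $Q=\int u\,dy_c$ and $u_0=u(-\gamma)$. The range $z>-\gamma$ contributes $\int_{-\gamma}^\infty u\,dz-u_0^2/2$ to $Q$. In the range $z<-\gamma$, the decomposition $u=(y_c+\gamma)+(-\gamma-z)$ gives the contribution $u_0^2/2+\int_{-\infty}^{-\gamma}(y_c+\gamma)\,dz$. The first two terms of equ. (20) therefore add up to $Q=\pi^2/4$.

Finally, $z-y_*=\int_{-\gamma}^ze^{-[s(z)-s(z_1)]}dz_1$. The last term of equ. (20) is thus $\int_{-\gamma}^\infty u\,dz=\int_{e^{-\gamma}}^\infty U\,ds/s$. ∎

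Conditions (a) and (b) hold for a large class of cooperative models. Let mode $i$ have a smooth positive rate $K_i(z,y_1,\dots,y_n)$. Assume that the partial derivatives of $\ln K_i$ are nonnegative and that their sum is at most 1.

On cooling, all the $y_j$ increase with $z$, and so do all the rates. As in section 4, this implies $y_j'\le1$, which gives (a). Equ. (9) shows that $y_h<y_c$ for every mode, which gives (b).

Any observable that is a positive combination of the fictive temperatures therefore has a reduced loop area of at least $a_*$. This includes the volume, even when its weights differ from those of the enthalpy.

## 7. Reversibility windows

### 7.1 Signature from the loop area

Equ. (5) sets a limit on reversibility in terms of three measured quantities. For the fragility $\mathcal M=14.8$ reported in Ge$_{22}$Se$_{78}$ [2], it gives

$$
A_H\ge4.2\times10^{-3}\,\Delta C_pT_g^2 .
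$$

No choice of spectrum or nonlinearity parameter can lower this value.

The result also revises the link between low barriers and reversibility. At fixed $T_g$, $\Delta C_p$, $x$ and spectrum, equ. (4) gives $A_H\propto E_A^{-2}$. Taken alone, a minimum of the activation energy therefore produces a *maximum* of the hysteresis. A window must come from a reduction of $\Delta C_pT_g^2$ or of $\mathcal A$ that outweighs this effect, and $\mathcal A$ cannot fall below $\pi^2/2$.

Conversely, a small loop forces the relaxation to be nearly linear. One has $F(x)\ge\pi^2(4-x)/6$ for all $x$, because for $x\le1/2$ the difference equals $\pi^2(1-2x)(3-x)/(12x)$. Therefore

$$
1-x\le3\Big(\frac{A_H}{A_{\min}}-1\Big),\qquad A_{\min}=\frac{\pi^2}{2}\Delta C_p\theta^2 .\tag{21}
$$

A loop within 5% of the minimum requires $x\ge0.85$. This conclusion needs no fit of the relaxation function.

### 7.2 Signature from modulated calorimetry

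We use the quasi-stationary description of mDSC. The reversing heat capacity is then the in-phase linear response at the modulation frequency $\omega$, evaluated with the instantaneous rate $\Gamma$. Its configurational part is

$$
C_{rev}=\Delta C_p\,G(\Gamma/\omega),\qquad G(v)=\Big\langle\frac{v^2}{v^2+\tau^2}\Big\rangle .
$$

The frequency-corrected non-reversing enthalpy $\Delta H_{nr}(\omega)$ is the integral over temperature of the total minus the reversing heat capacity on heating, less the same integral on cooling.

**Corollary.** *With these definitions, a complete cycle has $\Delta H_{nr}(\omega)\ge0$ and*

$$
\int_0^\infty\Delta H_{nr}(\omega)\,\frac{d\omega}{\omega}=(1-x)\frac{A_H}{\theta}.\tag{22}
$$

*At any fixed $\omega$, the three conditions $\Delta H_{nr}(\omega)=0$, $x=1$ and $A_H=A_{\min}$ are equivalent.*

*Proof.* The two enthalpy curves meet at both ends of the cycle, so the total heat capacities cancel. With $\Omega=\omega\theta/q$, this leaves

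$$
\Delta H_{nr}=\Delta C_p\theta\int\big[G(k_c/\Omega)-G(k_h/\Omega)\big]dz .
$$

The function $G$ increases strictly from 0 to 1. By equs. (9) and (17), the integrand is positive everywhere if $x<1$ and vanishes identically if $x=1$. Together with Theorem 1(ii), this proves the equivalence.

The integral of the bracket with respect to $d\Omega/\Omega$ is a Frullani integral, equal to $\ln(k_c/k_h)=\varepsilon\langle\Delta\rangle$. Integrating over $z$ gives equ. (22). ∎

The two signatures of the window are thus related, but they are not proportional. The non-reversing enthalpy carries an additional factor $1-x$. It can vanish, whereas the loop area can only descend to $A_{\min}$.

### 7.3 Limitations

Theorem 1 concerns equ. (1), with constant $\Delta C_p$ and $\theta$ and a cycle that spans the whole transition. For the Arrhenius form of the TNM equations, this describes the regime $\theta/T_g\ll1$. At laboratory rates the ratio is below 0.03 even for very strong liquids. At the rates of molecular dynamics it can be considerably larger, and no theorem is claimed for Newtonian dynamics.

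The corollary is exact for the quasi-stationary signal of a glass that has not been aged between the scans. An instrument approximates this signal only when $\omega\theta/q$ is large, and finite-frequency distortions are documented in Ref. [14].

Finally, we have not derived the composition dependence of $x$, $E_A$ or $\Delta C_p$ from the network topology.

## 8. Conclusions and perspectives

Within the standard equations of enthalpy relaxation, the hysteresis of the glass transition has a sharp lower bound fixed by $\Delta C_p$, $T_g$ and the fragility. Linear relaxation attains this bound for every spectrum, and any nonlinearity $x<1$ increases the area. The same condition, $x=1$, characterizes a vanishing quasi-stationary non-reversing enthalpy.

This gives a quantitative test of reversibility windows. If the vanishing of $\Delta H_{nr}$ in isostatic glasses is described by these equations, the ratio $A_H/(\Delta C_p\theta^2)$ must descend to $\pi^2/2$ inside the window. An ordinary cooling-heating scan can check this without any temperature modulation.

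Two questions remain open. One is whether $\mathcal A\ge\pi^2/(2x)$ for all spectra, as the broad-spectrum limit suggests. The other is whether isostaticity makes the relaxation rate insensitive to the fictive temperature, which is what a microscopic theory of the window would have to explain in this framework.

## References

1. J. C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979); M. F. Thorpe, J. Non-Cryst. Solids **57**, 355 (1983).
2. M. Micoulaut, *Relaxation and physical ageing in network glasses*, Rep. Prog. Phys. **79**, 066504 (2016).
3. Y. Wang, P. Boolchand and M. Micoulaut, Europhys. Lett. **52**, 633 (2000).
4. M. Bauchy and M. Micoulaut, Nat. Commun. **6**, 6398 (2015).
5. M. Tatsumisago, B. L. Halfpap, J. L. Green, S. M. Lindsay and C. A. Angell, Phys. Rev. Lett. **64**, 1549 (1990).
6. C. Yildirim, J.-Y. Raty and M. Micoulaut, Nat. Commun. **7**, 11086 (2016).
7. L. Yan, G. Düring and M. Wyart, Proc. Natl. Acad. Sci. USA **110**, 6307 (2013); M. Pica Ciamarra, J. C. Dyre, E. Lerner and M. Wyart, arXiv:2603.05209.
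8. A. Q. Tool, J. Am. Ceram. Soc. **29**, 240 (1946); O. S. Narayanaswamy, *ibid.* **54**, 491 (1971); C. T. Moynihan, A. J. Easteal, M. A. DeBolt and J. Tucker, *ibid.* **59**, 12 (1976).
9. A. J. Kovacs, J. J. Aklonis, J. M. Hutchinson and A. R. Ramos, J. Polym. Sci. Polym. Phys. Ed. **17**, 1097 (1979).
10. J. C. Dyre, *The material-time description of physical aging*, arXiv:2612.46360.
11. M. V. Volkenshtein and O. B. Ptitsyn, Zh. Tekh. Fiz. **26**, 2204 (1956).
12. H. Baur, Z. Naturforsch. **53a**, 157 (1998); T. V. Tropin, J. W. P. Schmelzer and C. Schick, J. Non-Cryst. Solids **357**, 1291 (2011); J. W. P. Schmelzer and T. V. Tropin, Entropy **20**, 103 (2018).
13. J. J. Brey and A. Prados, Phys. Rev. B **49**, 984 (1994); A. Prados and J. J. Brey, arXiv:cond-mat/0103325.
14. J. M. Hutchinson and S. Montserrat, J. Therm. Anal. **47**, 103 (1996); S. L. Simon and G. B. McKenna, Thermochim. Acta **307**, 1 (1997); X. Guo, J. C. Mauro, D. C. Allan and Y. Yue, J. Non-Cryst. Solids **358**, 1710 (2012).
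15. T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).
16. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, section 4.232.
17. R. Richert, J. Chem. Phys. **134**, 144501 (2011).
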